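\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[Stochastic Perron's method without stopping times]{Stochastic Perron's method without stopping times: the linear case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayraktar and S\^{\i}rbu proved that the infimum of the stochastic super-solutions of a linear parabolic equation is a viscosity sub-solution, together with the symmetric statement. We give a short proof under their original hypotheses: continuous coefficients, no uniqueness in law, and semi-solutions that are only semicontinuous. A test function is turned into an explicit classical super-solution on a time strip, which is joined to a stochastic super-solution at one deterministic time. No stopping times, regularization of paths or countable selection are needed. The verification theorem follows with the same tools.
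\end{abstract}

\maketitle

\section{Introduction}
When a Feynman--Kac equation has a smooth solution, It\^o's formula identifies that solution with the expected pay-off of the underlying diffusion. For the non-smooth case, Bayraktar and S\^{\i}rbu \cite{BS12} combined the stochastic solutions of Stroock and Varadhan \cite{SV} with Ishii's version \cite{Ishii} of Perron's method. They take the infimum $v^+$ of the upper semicontinuous functions that dominate the terminal datum and are supermartingales along the diffusion. This envelope lies above the expected pay-off by construction, and their main theorem says that it is a viscosity sub-solution. The symmetric construction and a comparison principle then identify the pay-off.

The proof in \cite{BS12} lowers $v^+$ inside a small space-time ball, and the difficulty is to show that the modified function is still a supermartingale along the diffusion. The diffusion may visit the ball many times, which calls for a double sequence of stopping times. The supermartingales need not be right-continuous, so their paths must be regularized before they can be stopped. In addition, a countable selection theorem is used to show that $v^+$ belongs to its own defining class, and the local construction is repeated at the terminal time.

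Later papers reduce these difficulties by changing the class of semi-solutions. In \cite{BS14} they are continuous, and a Dini argument replaces the envelope by a single member of the class. The simplest argument known to us is that of \cite{BS13}, where the semi-solutions are continuous, their definition involves stopping times, and one exit time suffices; it is still the model for recent applications such as \cite{BDE}. S\^{\i}rbu \cite{S15} works with deterministic times, but allows an error term in the defining inequality. The proofs in \cite{BS13,BS14,S15} keep the modification in a ball and the countable selection, and their envelopes are taken over different classes from those of \cite{BS12}. Costantini and Kurtz \cite{CK} follow another route for resolvent equations: they study the value functions directly, under a compactness assumption on the laws of the solutions.

In this note we prove the theorem of \cite{BS12} for the original class, by \emph{replacing the ball with a time strip}. Every path crosses the hyperplane $\{t=\tau\}$ at the same known time, so joining two supermartingales there requires only the tower property (Lemma \ref{lem:strip}). In exchange, the test function has to be made into a super-solution for all $x$. The explicit formula \eqref{barrier} does this, and the viscosity inequality is read off from its value at the contact point. The terminal condition needs no joining at all.

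Several ingredients are borrowed. The definitions and both theorems are from \cite{BS12}. Lemma \ref{lem:cover} is the Dini argument of \cite[Lemma 2.4]{BS14}, written with a finite cover instead of a sequence. Deducing a viscosity inequality from comparison with smooth functions is a classical idea, found in the theory of monotone schemes and semigroups \cite{AGLM,BaSo,Biton} and in nonlinear potential theory \cite{JLM}. Barriers that are linear in time are also standard, and a local one appears in \cite{BS12}. Our contribution is the observation that comparison on whole strips is almost immediate for the stochastic envelope, and that it suffices. None of the results just cited is used in the proofs.

\section{The set-up and main results}
Let $T>0$, and let $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times d'}$ be continuous. For $(s,x)\in[0,T]\times\R^d$, write $\mathcal{X}^{s,x}$ for the collection of non-exploding weak solutions of
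\begin{equation}\label{sde}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\quad s\le t\le T,\qquad X_s=x.
\end{equation}
Each solution carries its own probability space, Brownian motion and filtration $(\F_t)_{s\le t\le T}$ satisfying the usual conditions; expectations and martingales always refer to these. The only further assumption is that every $\mathcal{X}^{s,x}$ is non-empty. By a \emph{solution} of \eqref{sde} we mean an element of any $\mathcal{X}^{s,x}$.

Let $g:\R^d\to\R$ be bounded and Borel, and put $M:=\sup g$. The lower and upper expected pay-offs are
$$v_*(s,x):=\inf_{\mathcal{X}^{s,x}}\E[g(X_T)],\qquad v^*(s,x):=\sup_{\mathcal{X}^{s,x}}\E[g(X_T)].$$
With the notation
$$Au:=u_t+\langle b,\nabla u\rangle+\tfrac12\operatorname{Tr}(\sigma\sigma^{\top}u_{xx}),$$
the corresponding equation is
\begin{equation}\label{pde}
-Au=0\ \text{ on }[0,T)\times\R^d,\qquad u(T,\cdot)=g.
\end{equation}
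An upper semicontinuous (USC) function $u$ is a \emph{viscosity sub-solution} of \eqref{pde} if $u(T,\cdot)\le g$ and $-A\varphi(t_0,x_0)\le0$ whenever $\varphi\in C^{1,2}([0,T]\times\R^d)$ and $u-\varphi$ has a local maximum at a point $(t_0,x_0)$ with $t_0<T$. For a lower semicontinuous (LSC) \emph{viscosity super-solution}, use local minima and reverse both inequalities; see \cite{CIL}. Some conventions omit the points with $t_0=0$, and the results below hold either way.

\subsection{Stochastic Perron's method}
\begin{Definition}[\cite{BS12}]\label{def:semi}
The class $\U^+$ of stochastic super-solutions consists of the functions $w:[0,T]\times\R^d\to\R$ such that
\begin{enumerate}
\item $w$ is bounded and USC, and $w(T,\cdot)\ge g$;
\item $(w(t,X_t))_{s\le t\le T}$ is a supermartingale for every solution $X$ of \eqref{sde}.
\end{enumerate}
The class $\U^-$ of stochastic sub-solutions consists of the bounded LSC functions $u$ with $u(T,\cdot)\le g$ such that $(u(t,X_t))_{s\le t\le T}$ is a submartingale for every solution. No regularity of the paths of these processes is required.
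\end{Definition}

Set $v^-:=\sup_{u\in\U^-}u$ and $v^+:=\inf_{w\in\U^+}w$. The constants $\inf g$ and $M$ belong to $\U^-$ and $\U^+$, respectively. Moreover, $u(s,x)\le\E[g(X_T)]\le w(s,x)$ for $u\in\U^-$, $w\in\U^+$ and $X\in\mathcal{X}^{s,x}$. Hence
\begin{equation}\label{order}
\inf g\le v^-\le v_*\le v^*\le v^+\le M.
\end{equation}
As an infimum of USC functions, $v^+$ is USC. Likewise, $v^-$ is LSC.

\begin{Lemma}\label{lem:cover}
Let $K\subset[0,T]\times\R^d$ be compact, and let $f$ be continuous with $v^+<f$ on $K$. Then some $w\in\U^+$ satisfies $w<f$ on $K$ and $w\le M$ everywhere.
\end{Lemma}
\begin{proof}
The sets $\{z\in K:w(z)<f(z)\}$, $w\in\U^+$, are relatively open and cover $K$. Let $w_1,\dots,w_n$ give a finite subcover, and take $w:=M\wedge w_1\wedge\dots\wedge w_n$. Finite minima preserve both conditions of Definition \ref{def:semi}.
\end{proof}

Let $\D$ be the space of functions $\psi\in C^{1,2}([0,T]\times\R^d)$ that depend only on $t$ on $[0,T]\times\{|x|\ge R\}$, for some $R$. Functions of $x$ alone are regarded as constant in time, and $\|\cdot\|$ is the supremum norm on $[0,T]\times\R^d$. Since $b$ and $\sigma$ are bounded on compact sets, $\psi$, $A\psi$ and $\sigma^{\top}\nabla\psi$ are bounded for $\psi\in\D$. So, by It\^o's formula, for every solution $X$,
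\begin{equation}\label{ito}
\psi(t,X_t)-\int_s^tA\psi(r,X_r)\,dr,\quad s\le t\le T,\quad\text{is a martingale.}
\end{equation}

\begin{Lemma}[Comparison on a strip]\label{lem:strip}
Let $0\le t_0<\tau<T$ and $\psi\in\D$. Suppose that $A\psi\le0$ on $[t_0,\tau]\times\R^d$, that $\psi(\tau,\cdot)\ge v^+(\tau,\cdot)$, and that $\psi(\tau,x)=M$ for large $|x|$. Then $v^+(t_0,\cdot)\le\psi(t_0,\cdot)$.
\end{Lemma}
\begin{proof}
Fix $\delta>0$ and put
$$p(t,x):=\psi(t,x)+\delta+\|A\psi\|\max\{t_0-t,0\}.$$
Choose $R$ so that $\psi(\tau,x)=M$ for $|x|\ge R$. Lemma \ref{lem:cover}, with $K=\{\tau\}\times\{|x|\le R\}$ and $f=p$, gives $w\in\U^+$ such that
\begin{equation}\label{junction}
w(\tau,\cdot)\le p(\tau,\cdot)\quad\text{on all of }\R^d.
\end{equation}
Define
$$u(t,x):=\begin{cases}p(t,x),&t\le\tau,\\ w(t,x),&t>\tau.\end{cases}$$
It suffices to show that $u\in\U^+$, since then $v^+(t_0,\cdot)\le u(t_0,\cdot)=\psi(t_0,\cdot)+\delta$.

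The function $u$ is bounded, it is USC by \eqref{junction}, and $u(T,\cdot)=w(T,\cdot)\ge g$. Let $X$ be a solution, let $Y_t:=u(t,X_t)$, and let $s\le r<t\le T$. We check that $\E[Y_t\,|\,\F_r]\le Y_r$. For $t\le\tau$ this follows from \eqref{ito}, because the drift of $p(\cdot,X)$ is $A\psi-\|A\psi\|\mathbf{1}_{[0,t_0)}$, which is non-positive up to time $\tau$. For $r\ge\tau$ we have
$$\E[Y_t\,|\,\F_r]=\E[w(t,X_t)\,|\,\F_r]\le w(r,X_r)\le Y_r,$$
using \eqref{junction} when $r=\tau$. For $r<\tau<t$, condition first on $\F_\tau$ and combine these two cases.
\end{proof}

We can now prove the main theorem of \cite{BS12}.

\begin{Theorem}[Stochastic Perron's method]\label{thm:perron}
If $g$ is bounded and USC, then $v^+$ is a bounded USC viscosity sub-solution of \eqref{pde}, and $v^+(T,\cdot)=g$. If $g$ is bounded and LSC, then $v^-$ is a bounded LSC viscosity super-solution of \eqref{pde}, and $v^-(T,\cdot)=g$.
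\end{Theorem}

\begin{proof}
The function $-v^-$ is the envelope $v^+$ for the datum $-g$, so only the first assertion needs proof. We already know that $v^+$ is bounded and USC, and $v^+(T,\cdot)\ge g$ by definition.

Fix $x_0\in\R^d$. Let $B_\rho$ be the open ball of radius $\rho$ about $x_0$, and let $\chi_\rho:\R^d\to[0,1]$ be smooth, equal to $1$ on $B_{\rho/2}$ and equal to $0$ outside $B_\rho$.

\smallskip
\noindent{\bf Step 1.} \emph{The viscosity inequality.}
Let $\varphi\in C^{1,2}([0,T]\times\R^d)$, and let $v^+-\varphi$ have a local maximum at $(t_0,x_0)$, with $t_0<T$. After adding a constant to $\varphi$, we may assume that this maximum is zero. Take any $a>A\varphi(t_0,x_0)$. It is enough to show that $a\ge0$.

Choose $0<\varepsilon<T-t_0$ such that
\begin{equation}\label{local}
v^+\le\varphi\quad\text{and}\quad A\varphi\le a\qquad\text{on }[t_0,t_0+\varepsilon]\times B_{2\varepsilon}.
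\end{equation}
We extend these two inequalities to all $x$ by means of two elements of $\D$:
$$\Phi:=\chi_{2\varepsilon}\,\varphi+(1-\chi_{2\varepsilon})M,\qquad q:=\chi_\varepsilon\,a+(1-\chi_\varepsilon)\|A\Phi\|.$$
Since $v^+\le M$ everywhere and $\Phi=\varphi$ on $[0,T]\times B_\varepsilon$, it follows from \eqref{local} that
\begin{equation}\label{global}
v^+\le\Phi\quad\text{and}\quad A\Phi\le q\qquad\text{on }[t_0,t_0+\varepsilon]\times\R^d.
\end{equation}
Let $0<h\le\varepsilon$ and $\tau:=t_0+h$, and define $\psi\in\D$ by
\begin{equation}\label{barrier}
\psi(t,x):=\Phi(t,x)+(\tau-t)\,q(x)+\tfrac12(\tau-t)^2\|Aq\|.
\end{equation}
By \eqref{global},
$$A\psi=(A\Phi-q)+(\tau-t)\big(Aq-\|Aq\|\big)\le0\qquad\text{on }[t_0,\tau]\times\R^d.$$
Also, $\psi(\tau,\cdot)=\Phi(\tau,\cdot)$ dominates $v^+(\tau,\cdot)$ and equals $M$ outside $B_{2\varepsilon}$. Lemma \ref{lem:strip} therefore gives
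$$v^+(t_0,x_0)\le\psi(t_0,x_0)=v^+(t_0,x_0)+ha+\tfrac12h^2\|Aq\|.$$
Thus $a\ge-\frac12h\|Aq\|$. Since $q$ does not depend on $h$, letting $h\downarrow0$ gives $a\ge0$.

\smallskip
\noindent{\bf Step 2.} \emph{The value at time $T$.}
Take any $c>g(x_0)$. Since $g$ is USC, $g\le c$ on some $B_\rho$. Then $f:=\chi_\rho\,c+(1-\chi_\rho)M$ belongs to $\D$ and dominates $g$. The function
$$w(t,x):=f(x)+(T-t)\|Af\|$$
belongs to $\D$ and satisfies $Aw\le0$, so $w\in\U^+$ by \eqref{ito}. Hence $v^+(T,x_0)\le f(x_0)=c$, and we let $c\downarrow g(x_0)$.
\end{proof}

\begin{Remark}
Step 1 does not use the semicontinuity of $g$. Step 2 applies to any $c$ larger than the value at $x_0$ of the USC envelope $\bar g$ of $g$, while $v^+(T,\cdot)\ge\bar g$ because $v^+$ is USC. So, for every bounded Borel $g$, the function $v^+$ is a viscosity sub-solution with terminal value $\bar g$.
\end{Remark}

\subsection{Verification by comparison}
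The second theorem of \cite{BS12} follows from the first as in that paper, except that we obtain the martingale property from Lemma \ref{lem:cover} instead of a countable selection.

\begin{Definition}
Condition $CP(T,g)$ holds if every bounded USC viscosity sub-solution of \eqref{pde} lies below every bounded LSC viscosity super-solution of \eqref{pde} on $[0,T]\times\R^d$.
\end{Definition}

\begin{Theorem}\label{thm:verification}
Suppose that $g$ is bounded and continuous and that $CP(T,g)$ holds. Then \eqref{pde} has exactly one bounded continuous viscosity solution $v$. It satisfies $v_*=v=v^*$, and $(v(t,X_t))_{s\le t\le T}$ is a martingale for every solution $X$ of \eqref{sde}.
\end{Theorem}
\begin{proof}
Theorem \ref{thm:perron} and $CP(T,g)$ give $v^+\le v^-$. By \eqref{order}, the functions $v^-$, $v_*$, $v^*$ and $v^+$ coincide. Their common value $v$ is bounded, both USC and LSC, and both a viscosity sub-solution and a viscosity super-solution. Uniqueness follows from $CP(T,g)$.

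Apply Lemma \ref{lem:cover} with $K=[0,T]\times\{|x|\le n\}$ and $f=v+1/n$. This gives $w_n\in\U^+$ with $v\le w_n\le M$ and $w_n\to v$ pointwise. By bounded convergence, $v(t,X_t)$ is a supermartingale. The same argument for $-g$ and $-v$ shows that it is a submartingale.
\end{proof}

\begin{Remark}
The proofs never restart or concatenate solutions. They remain valid as written if each $\mathcal{X}^{s,x}$ is replaced throughout by an arbitrary non-empty subcollection. This covers the variant in \cite{BS12} where one solution is selected for each $(s,x)$, with no Markov property or measurability required of the selection.
\end{Remark}

\section{Conclusions}
In the linear case, the stopping times and the regularization of paths in stochastic Perron's method come from modifying a semi-solution in a ball. Modifying it at a fixed time removes both, with no change in the definitions. The probabilistic input is then It\^o's formula in the form \eqref{ito}, the tower property, and the stability of supermartingales under finite minima and bounded limits. All localization in space is done by cut-off functions, before the diffusion enters the argument. We have not treated the extensions to control problems and games.

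\end{document}
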